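\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{propn}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Uq}{\mathcal{U}_q(\mathfrak{sl}(2,\R))}

\begin{document}
\title{On the Clebsch-Gordan decomposition for the modular double of $\Uq$ and the Hardy space of a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\centerline{\bf Abstract}
{\small We give a short proof of the Clebsch-Gordan decomposition for the principal series of the modular double of $\Uq$. It includes a proof of Kashaev's spectral theorem for the geodesic length operator. The quadratic form of this operator is a weighted Hardy norm, so its resolvent can be read off from a reproducing kernel. The proof of the decomposition uses no integral identity for the quantum dilogarithm.}
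\end{quote}

\tableofcontents

\section{Introduction}

The modular double of $\Uq$, introduced in \cite{F}, is a non-compact quantum group with a family of irreducible representations $\CP_s$ by positive self-adjoint operators. Its applications to Liouville theory and to the quantum Teichm\"uller theory rest on the decomposition
\begin{equation}\label{CG}
\CP_{s_2}\otimes\CP_{s_1}\simeq\int_{\R_+}^{\oplus}d\mu(s)\,\CP_s\,,\qquad
d\mu(s)=4\sinh(2\pi bs)\sinh(2\pi s/b)\,ds\,,
\end{equation}
first established by Ponsot and Teschner \cite{PT}.

Nidaiev and Teschner \cite{NT}, and likewise Derkachov and Faddeev \cite{DF}, shortened the proof by conjugating the Casimir operator of the tensor product to the geodesic length operator $L=2\cosh 2\pi bx+e^{-2\pi bp}$; see also \cite{Ip}. This moves the difficulty into Kashaev's theorem \cite{K} on the orthogonality and completeness of the eigenfunctions of $L$. That theorem has been proved in several ways. In \cite{K,DF} the two relations are evaluated as distributions, using integral analogues of Ramanujan's summation formula. Takhtajan and Faddeev \cite{TF} construct scattering and Jost solutions as contour integrals, estimate them, assemble the resolvent from them and compute its jump. Schrader and Shapiro \cite{SS} treat all ranks by means of Baxter operators and integral identities.

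We will prove \eqref{CG}, including Kashaev's theorem, without these tools. The observation behind the proof is that for $\lambda\le -2$ the quadratic form of $L-\lambda$ is a weighted Hardy norm on a strip. Dividing by two quantum dilogarithms removes the weight. The reproducing kernel of the form, which is the resolvent of $L$, is therefore an explicit product. Its jump across the spectrum follows from one trigonometric identity and displays both the eigenfunctions and the measure $d\mu$. The lemma that permits this division also settles the domain questions in the reduction to $L$, for every $b>0$.

Several ideas are borrowed. Computing a resolvent on reproducing kernels by factorizing a weight is the classical method for Toeplitz operators \cite{CSW,R}, explained in \cite[Section 2]{SY}. The reduction to $L$ is that of \cite{NT,DF}, and our four conjugations are essentially those of \cite{DF}. Lemma \ref{mut} is a known rule \cite{BT}; for its formulation with form sums see \cite{IT} and the references there. What we add is the recognition that the Toeplitz method applies to $L$, and the resulting proof.

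The proof of \eqref{CG} is complete at the end of Subsection \ref{end}. Apart from the properties of the quantum dilogarithm listed below, it uses only textbook Fourier analysis and spectral theory. Integral identities enter only in the appendix, where we check that our map has the kernel found in \cite{PT}.

\section{Notations and conventions}

\subsection{Special functions}

Fix $b>0$ and put $q=e^{\pi ib^2}$, $c=\frac i2(b+b^{-1})$. We use Faddeev's quantum dilogarithm $e_b$ and its symmetric version $w=w_b$, related by
\begin{equation}\label{ew}
e_b(z)=\kappa\,e^{\pi iz^2/2}/w(z)\,,\qquad \kappa=e^{\pi i(b^2+b^{-2})/24}\,.
\end{equation}
The following properties are standard \cite{FKV}. The function $w$ is meromorphic and unchanged under $b\to b^{-1}$. Its poles lie on $-c-i[0,\infty)$, the pole at $-c$ being simple, and its zeros lie on $c+i[0,\infty)$. It satisfies
\begin{equation}\label{fe}
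\frac{w(z+\frac i2b^{\pm1})}{w(z-\frac i2b^{\pm1})}=2\cosh(\pi b^{\pm1}z)\,,\qquad
w(z)w(-z)=1\,,\qquad \overline{w(z)}=w(-\bar z)\,,
\end{equation}
and $|w(x+iy)|\asymp e^{\pi y|x|}$ as $|x|\to\infty$, uniformly for bounded $y$. For real $x$, \eqref{fe} gives
\begin{equation}\label{mod}
|w(x)|=1\,,\qquad |w(x-\tfrac{ib}2)|^{-2}=2\cosh\pi bx\,,\qquad
|e_b(x+\tfrac{ib}2)|^{-2}=1+e^{2\pi bx}\,.
\end{equation}

\subsection{Sums of exponentials}

Scalar products are antilinear in the first argument. On $L^2(\R)$ we have the position operator $x$ and $p=\frac1{2\pi i}\partial_x$. Tensor factors are numbered from right to left. For real affine combinations $a,y$ of positions and momenta we write
\[
[a]:=e^{2\pi ba}\,,\qquad \{y,a\}:=2\pi i(ya-ay)\,,\qquad\text{so that}\quad\{p,x\}=1\,.
\]

For a positive self-adjoint operator $X$ let $\fq_X(f)=\|X^{1/2}f\|^2$, with the value $\infty$ outside the domain of $X^{1/2}$. {\it Sums of positive operators are form sums}: $X+Y$ is the self-adjoint operator with $\fq_{X+Y}=\fq_X+\fq_Y$. Our forms are densely defined, since they are finite on Gaussians times polynomials. The form sum extends the operator sum. It is associative and commutative, and it is compatible with unitary conjugation and with direct integrals. In particular, if $a$ commutes with all $a_j$, diagonalizing $a$ shows that $\sum_j[a+a_j]=[a]\sum_j[a_j]$.

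\subsection{The Hardy space}

Let $\Sigma$ be the strip $0<\im z<b/2$, and let $\CH$ be the domain of $e^{-\pi bp}$ with its graph norm. By the Paley-Wiener theorem, $\CH$ consists of the holomorphic functions on $\Sigma$ whose $L^2$-norms on horizontal lines are bounded. We identify them with their boundary values on $\R$. Then $e^{-\pi bp}f=f(\,\cdot+\frac{ib}2)$, and
\[
\|f\|_\CH^2=\int_\R dx\,\big(|f(x)|^2+|f(x+\tfrac{ib}2)|^2\big)=\int_\R d\xi\,(1+e^{-2\pi b\xi})\,|\hat f(\xi)|^2\,.
\]
The reproducing kernel of $\CH$ is therefore
\begin{equation}\label{szego}
\int_\R d\xi\,\frac{e^{2\pi i\xi(z-\bar u)}}{1+e^{-2\pi b\xi}}=\frac{i}{2b\,\sigma(z-\bar u)}\,,\qquad \sigma(z):=\sinh(\pi z/b)\,.
\end{equation}

Call $m$ {\it admissible} if $m$ and $1/m$ are holomorphic on the closed strip and bounded there by $Ce^{C|z|}$. Let $\CN$ be the space of functions $f$ on $\Sigma$ such that $e^{-\epsilon z^2}f\in\CH$ for all $\epsilon>0$.

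\begin{lem}\label{hardy}
Let $m$ be admissible. Then $mf\in\CH$ if and only if $f\in\CN$ and $mf$ is square integrable on both edges of $\Sigma$.
\end{lem}

\begin{proof}
Bounded holomorphic functions multiply $\CH$ into itself. Hence $\CH\subset\CN$, and, since $e^{-\epsilon z^2/2}m^{\pm1}$ is bounded, $m\CN=\CN$. We may thus assume $m=1$. If $f\in\CN$ is square integrable on both edges, then $e^{-\epsilon z^2}f$ is Cauchy in $\CH$ as $\epsilon\to0$, by dominated convergence. Its limit is $f$.
\end{proof}

\begin{lem}\label{mut}
Let $\Ad_y(X):=e_b(y)^{-1}Xe_b(y)$. Then
\begin{align*}
\Ad_y([a]+[a+y])&=[a] &&\text{if }\{y,a\}=1\,,\\
\Ad_y([a])&=[a] &&\text{if }\{y,a\}=0\,,\\
\Ad_y([a])&=[a]+[a+y] &&\text{if }\{y,a\}=-1\,.
\end{align*}
\end{lem}

\begin{proof}
The second rule is clear. For the first we may take $(y,a)=(x,-p)$, by the Stone-von Neumann theorem. Let $m$ be admissible with $|m|=1$ on $\R$. By Lemma \ref{hardy}, the form of $m^{-1}[-p]\,m$ is infinite outside $\CN$, and on $\CN\cap L^2(\R)$ it equals
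\[
\int_\R dx\,|m(x+\tfrac{ib}2)|^2\,|f(x+\tfrac{ib}2)|^2\,.
\]
The choices $m=1$, $e^{-\pi iz^2}$, $1/e_b$ give the operators $[-p]$, $[x-p]$, $e_b(x)[-p]e_b(x)^{-1}$. Their weights are $1$, $e^{2\pi bx}$, $1+e^{2\pi bx}$, so the last operator is the sum of the other two. Complex conjugation reverses $p$ and inverts $e_b(x)$, which yields the third rule.
\end{proof}

\section{The modular double}

\subsection{Principal series and co-product}

We use the rescaled generators $e=2\sin(\pi b^2)E$ and $f=2\sin(\pi b^2)F$. For $s\in\R$, the representation $\CP_s$ is $L^2(\R)$ with
\begin{equation}\label{Ps}
e=[x+\tfrac{p-s}2]+[x-\tfrac{p-s}2]\,,\qquad
f=[-x+\tfrac{p+s}2]+[-x-\tfrac{p+s}2]\,,\qquad K=[-\tfrac p2]\,.
\end{equation}
On $\CP_{s_2}\otimes\CP_{s_1}$ the generators act by
\begin{equation}\label{cop}
\Delta(e)=e_2K_1+K_2^{-1}e_1\,,\qquad\Delta(f)=f_2K_1+K_2^{-1}f_1\,,\qquad\Delta(K)=K_2K_1\,.
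\end{equation}
The dual generators $\tilde e,\tilde f,\tilde K$ and their co-products are obtained by replacing $b$ with $b^{-1}$. Lemma \ref{mut} shows that these form sums are the customary self-adjoint realizations, defined by conjugation with $e_b$.

\subsection{The Whittaker model}

By \eqref{ew}, the map $X\mapsto w(y)Xw(y)^{-1}$ is $\Ad_y$ followed by the substitution $a\mapsto a+\frac12\{y,a\}y$. Take $y=p-s$. Lemma \ref{mut} merges the two terms of $e$ and splits each term of $f$, so that \eqref{Ps} becomes
\begin{equation}\label{Wh}
e=[x]\,,\qquad f=[-x-p]+[-x+p]+\lambda_s\,[-x]\,,\qquad K=[-\tfrac p2]\,,
\end{equation}
where $\lambda_s:=2\cosh2\pi bs$. In this model it is evident that $\CP_s$ is irreducible, that $\CP_s\simeq\CP_{-s}$, and that the Casimir $fe-qK^2-q^{-1}K^{-2}$ acts as $\lambda_s$.

\section{The Clebsch-Gordan maps}

\subsection{Statement of the result}

Let $\CM=\int_{\R_+}^\oplus d\mu(s)\,\CP_s$, with $d\mu$ as in \eqref{CG}.

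\begin{thm}\label{main}
For all $b>0$ and $s_1,s_2\in\R$ there is a unitary operator $C:\CP_{s_2}\otimes\CP_{s_1}\to\CM$ such that
\[
C\,\Delta(X)\,C^{-1}=X\qquad\text{for}\quad X=e,\,f,\,K,\,\tilde e,\,\tilde f,\,\tilde K\,,
\]
as equalities of self-adjoint operators. It is given by \eqref{C} below, and it is unique up to multiplication by a function of $s$ of modulus one.
\end{thm}

\subsection{Factorization}

On the tensor product we use the coordinates
\[
k=p_1+p_2\,,\qquad A=x_2-\tfrac{k-s_2}2\,,\qquad P=p_1+s_2\,,\qquad y=x_1-x_2-\tfrac{s_1+s_2}2\,.
\]
They satisfy $\{k,A\}=\{P,y\}=1$, and the pair $(k,A)$ commutes with the pair $(P,y)$. The unitary operator
\[
(J\chi)(x_2,x_1)=e^{-2\pi is_2y}\int_\R dk\;e^{2\pi ik(x_2+s_2/2)-\pi ik^2/2}\,\chi(k,y)
\]
passes to the representation in which $k,y$ are diagonal, $A=\frac i{2\pi}\partial_k$ and $P=\frac1{2\pi i}\partial_y$. Put
\[
y_1=y+s_1+s_2\,,\qquad y_2=k-P\,,\qquad y_3=y+k\,,\qquad y_4=s_2-s_1-y\,.
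\]
The Clebsch-Gordan map will be
\begin{equation}\label{C}
C=w(k-s)^{-1}\cdot S\cdot J^{-1}\cdot U^{-1}\,,\qquad U=e_b(y_1)\,e_b(y_2)\,e_b(y_3)\,e_b(y_4)^{-1}\,.
\end{equation}
Here $k$ serves as the momentum variable of $\CP_s$, and the factors have the following roles.
\begin{itemize}
\item The operator $U$ brings the co-product to the form \eqref{Wh}, with $\lambda_s$ replaced by $L=[y]+[-y]+[-P]$. Explicitly, it commutes with $\Delta(K)=[-\frac k2]$, and
\begin{equation}\label{red}
U^{-1}\Delta(e)U=[A]\,,\qquad U^{-1}\Delta(f)U=[-A-k]+[-A+k]+[-A]\,L\,.
\end{equation}
\item The unitary operator $S:L^2(\R,dy)\to L^2(\R_+,d\mu)$ maps $L$ to multiplication by $\lambda_s$.
\item The factor $w(k-s)^{-1}$ leads back from the model \eqref{Wh} to \eqref{Ps}.
\end{itemize}

\subsection{Verification of the intertwining property}

All $y_j$ commute with $k$, so $U$ commutes with $\Delta(K)$. Inserting \eqref{Ps} into \eqref{cop} gives
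\begin{align*}
\Delta(e)&=[A]+[A+y_2]+[A+y_2+y_1]+[A+y_3]\,,\\
\Delta(f)&=[-A-k]+[-A-y]+[-A-P+y_4]+[-A-P+y_4+y_1]\,.
\end{align*}
If $\alpha,\beta,\gamma$ are the coefficients of $A,P,y$ in an exponent $a$, then
\[
\{y_1,a\}=-\beta\,,\qquad\{y_2,a\}=\alpha-\gamma\,,\qquad\{y_3,a\}=\alpha-\beta\,,\qquad\{y_4,a\}=\beta\,.
\]
We apply Lemma \ref{mut} four times in succession:
\[
\begin{array}{l|l|l}
\text{after}&\Delta(e)\text{ becomes}&\Delta(f)\text{ becomes}\\ \hline
\Ad_{y_1}&[A]+[A+y_2]+[A+y_3]&[-A-k]+[-A-y]+[-A-P+y_4]\\[.5ex]
\Ad_{y_2}&[A]+[A+y_3]&[-A-k]+[-A-y]+[-A-P+y_4]\\
&&\quad+\,[-A-P]\\[.5ex]
\Ad_{y_3}&[A]&[-A-k]+[-A-y]+[-A-P+y_4]\\
&&\quad+\,[-A-P]+[-A+k]+[-A+y]\\[.5ex]
\Ad_{y_4}^{-1}&[A]&[-A-k]+[-A-y]\\
&&\quad+\,[-A-P]+[-A+k]+[-A+y]
\end{array}
\]
Since $A$ commutes with $y$ and $P$, the last row is \eqref{red}.

\subsection{Diagonalization of the length operator}

We rename $(y,P)$ as $(x,p)$, so that $L=[x]+[-x]+[-p]\geq2$. Define
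\[
\phi_s(z)=w(z+s-c)\,w(z-s-c)\,.
\]

\begin{thm}[Kashaev]\label{spec}
There is a unitary operator $S:L^2(\R)\to L^2(\R_+,d\mu)$ with $SLS^{-1}=\lambda_s$ such that, for $f$ in the form domain of $L$,
\begin{equation}\label{inv}
f(z)=\int_{\R_+}d\mu(s)\,\phi_s(z)\,(Sf)(s)\,,\qquad z\in\Sigma\,.
\end{equation}
The operator $S$ is unchanged under $b\to b^{-1}$.
\end{thm}

\begin{proof}
{\it 1. The resolvent.} For real $t$ put $\lambda=-2\cosh2\pi bt$. The form of $L-\lambda$ is finite only on a subspace of $\CH$, where it equals
\[
\int_\R dx\,\Big(4\cosh\pi b(x+t)\cosh\pi b(x-t)\,|f(x)|^2+|f(x+\tfrac{ib}2)|^2\Big)\,.
\]
The function
\[
m_t(z)=w(z-\tfrac{ib}2+t)\,w(z-\tfrac{ib}2-t)
\]
is admissible. By \eqref{mod}, the two weights in the form are the values of $|m_t|^{-2}$ on the two edges of $\Sigma$. Lemma \ref{hardy} then shows that $f\mapsto f/m_t$ is a unitary map from the form domain, normed by $\fq_{L-\lambda}$, onto $\CH$. The reproducing kernel of $\fq_{L-\lambda}$ is consequently \eqref{szego} times $m_t(z)\overline{m_t(u)}$.

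We express this kernel in a second way. Since $\|f\|_\CH^2\le\fq_L(f)$, for each $u\in\Sigma$ there is a vector $h_u\in L^2(\R)$ such that
\begin{equation}\label{hu}
f(u)=\langle h_u,L^{1/2}f\rangle
\end{equation}
on the form domain. The $h_u$ span a dense subspace, as a vector $L^{1/2}f$ orthogonal to all of them has $f=0$. With respect to $\fq_{L-\lambda}$, evaluation at $u$ is represented by $L^{1/2}(L-\lambda)^{-1}h_u$. Evaluate this function at $z$ by \eqref{hu} and compare. With $v=-\bar u\in\Sigma$ we obtain
\begin{equation}\label{res}
\langle h_z,L(L-\lambda)^{-1}h_u\rangle=\frac{i\,m_t(z)\,m_t(v)}{2b\,\sigma(z+v)}=:G(t)\,.
\end{equation}

{\it 2. The jump.} The strip $|\im t|<\frac1{2b}$ is mapped by $\lambda=-2\cosh2\pi bt$ onto $\mathbb C\setminus[2,\infty)$. For $s>0$, the boundary points $t=s\mp\frac i{2b}$ correspond to $\lambda_s\pm i0$. The function $G$ has no poles in the closed strip, because $\im z,\im v>0$. Hence \eqref{res} holds in the open strip, and its left side is locally bounded up to the cut, with continuous boundary values. By \eqref{fe},
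\[
m_{s\mp i/2b}(z)=-2i\,\sigma(z\mp s)\,\phi_s(z)\,.
\]
The identity $\sigma(z+s)\sigma(v+s)-\sigma(z-s)\sigma(v-s)=\sigma(z+v)\sigma(2s)$ cancels the denominator of $G$. As $\phi_s(v)=\overline{\phi_s(u)}$, we find
\[
\frac{G(s-\frac i{2b})-G(s+\frac i{2b})}{2\pi i}\,d\lambda_s
=\frac{\sigma(2s)}{\pi b}\,\phi_s(z)\overline{\phi_s(u)}\,d\lambda_s
=\phi_s(z)\overline{\phi_s(u)}\,d\mu(s)\,.
\]
Now $L(L-\lambda)^{-1}=1+\lambda(L-\lambda)^{-1}$. Stone's formula therefore gives, for every bounded Borel function $F$,
\begin{equation}\label{stone}
\langle h_z,F(L)h_u\rangle=\int_{\R_+}d\mu(s)\,\frac{F(\lambda_s)}{\lambda_s}\,\phi_s(z)\overline{\phi_s(u)}\,.
\end{equation}
The local boundedness excludes any singular part, including an atom at $\lambda=2$.

{\it 3. The transform.} By \eqref{stone}, the assignment
\[
S:\;F(L)h_u\longmapsto F(\lambda_s)\,\lambda_s^{-1/2}\,\overline{\phi_s(u)}
\]
preserves scalar products. It extends to an isometry on $L^2(\R)$ that intertwines $F(L)$ with $F(\lambda_s)$. Its range is dense, because $\phi_s(u)$ never vanishes and $s\mapsto\lambda_s$ is injective on $\R_+$. So $S$ is unitary, and \eqref{hu} turns into \eqref{inv}.

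For compactly supported $Sf$, formula \eqref{inv} exhibits $f$ as the boundary value of an expression symmetric under $b\to b^{-1}$. This proves the last claim.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}

By \eqref{red} and Theorem \ref{spec}, the operator $SJ^{-1}U^{-1}$ carries \eqref{cop} to the direct integral of the representations \eqref{Wh}, with $(A,k)$ in the role of $(x,p)$. Thus the unitary operator \eqref{C} intertwines $e,f,K$. Each factor in \eqref{C} is unchanged under $b\to b^{-1}$, and $b>0$ was arbitrary. So the same operator intertwines $\tilde e,\tilde f,\tilde K$.

For uniqueness, consider a unitary operator on $\CM$ that commutes with $e,f,K$. In the model \eqref{Wh} it commutes with $x$ and $p$, so it has the form $1\otimes V$ with $V$ acting on $L^2(\R_+,d\mu)$. Invariance of $\fq_f$ on product vectors with a Gaussian first factor shows that $V$ preserves the form of $\lambda_s$. Since $\lambda_s$ has simple spectrum, $V$ is a multiplication operator. \qed

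\subsection{The b-Clebsch-Gordan coefficients}

Let $D_a(x)=w(x+a)/w(x-a)$, and denote the position variable of $\CP_s$ by $x_3$.

\begin{propn}\label{ker}
For Schwartz functions $\psi$ we have
\[
(C\psi)(s,x_3)=\int_{\R^2}dx_2\,dx_1\;\overline{\Phi_s(x_2-i0,x_1+i0;x_3)}\;\psi(x_2,x_1)\,,
\]
where, with the phase $\nu=\kappa\,e^{\pi i(2s_1s_2+s^2/2)}\,w(s_2-s_1-s)$,
\begin{align*}
\Phi_s(x_2,x_1;x_3)=\nu\;&D_{-\frac12(s_1+s_2+s+c)}\big(x_1-x_2-\tfrac{s+c}2\big)\\
\times\;&D_{\frac12(s+s_1-s_2-c)}\big(x_3-x_2-\tfrac{s_1+c}2\big)\,
D_{\frac12(s+s_2-s_1-c)}\big(x_1-x_3-\tfrac{s_2+c}2\big)\,.
\end{align*}
\end{propn}

The proof is in Appendix \ref{app}. Up to a phase and the sign convention for the three labels, $\overline{\Phi_s}$ is the Ponsot-Teschner kernel in the form recorded in \cite[Section 4]{NT}. Its orthogonality and completeness relations are the equations $CC^*=1$ and $C^*C=1$.

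The model \eqref{Wh} depends only on $|s|$. By uniqueness, the maps for the labels $\pm s_1,\pm s_2$ therefore agree in this model up to phases, and can be normalized to be Weyl-symmetric. We do not discuss particular choices of the phase.

\section{Relation to the quantum Teichm\"uller theory}

The length operator of the core curve of an annulus is $2\cosh2\pi bp_c+e^{-2\pi bq_c}$, where $\{p_c,q_c\}=1$. This is our $L$, with $x=-p_c$ and $p=q_c$. Length operators for other fat graphs are unitary conjugates of it, so Theorem \ref{spec} gives their spectral decomposition as well. By \eqref{C}, the Casimir operator on the tensor product is
\[
C^{-1}\lambda_s\,C=U\,L\,U^{-1}\,.
\]
This is the operator relation between the Casimir and the length operator, and $S$ is the transform that underlies the cutting operation.

The interpretation of the conjugations by moves of fat graphs is due to \cite{NT}, as are the resulting formulae for fusion and braiding. We do not rederive these. They use the Clebsch-Gordan decomposition and the spectral decomposition of $L$, which are Theorems \ref{main} and \ref{spec}.

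\appendix
\section{Calculation of the Clebsch-Gordan kernel}\label{app}

\subsection{Integral identities}

We quote three formulae from \cite{FKV,V}, also collected in \cite[Section 3]{DF}, and rewrite them in terms of $w$. The first two are Fourier transforms:
\begin{align}
&\int_\R dx\,e^{2\pi ix\xi}D_a(x)=w(2a+c)\,D_{-a-c}(\xi)\,, &&-|c|<\im a<0,\;\xi\in\R\,,\label{A1}\\
&\int_{\R-i\delta}dt\,e^{-2\pi ixt-\pi it^2/2+\pi ict}\,w(-t-c)=e_b(x)\,, &&0<\delta<\im x<|c|\,.\label{A2}
\end{align}
The third is the 4-5 relation. If $a_1+a_2+a_3=-2c$ and $\im(a_1+a_2)<-|c|$, then
\begin{multline}\label{A3}
\int d\eta\,e^{2\pi ia_3\eta}D_{a_1}(\eta-u)D_{a_2}(\eta-v)\\
=e^{-2\pi i((a_1+c)v+(a_2+c)u)}\,D_{-a_3-c}(u-v)\prod_{j=1}^3w(2a_j+c)\,.
\end{multline}
The contour is a horizontal line passing above $u-a_1-c$ and $v-a_2-c$, and below $u+a_1+c$ and $v+a_2+c$.

\subsection{Proof of Proposition \ref{ker}}

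Pair \eqref{inv} with a Schwartz function $g$, taking $Sf$ continuous with compact support in $(0,\infty)$. This gives $(Sg)(s)=\int dy\,\overline{\phi_s(y+i0)}\,g(y)$. On the real line $e_b^{\pm1}$ and $w^{\pm1}$ have polynomially bounded derivatives, by Cauchy's estimates. So $U$ and $J$ are automorphisms of the Schwartz space and act on tempered distributions. By \eqref{C} we have to compute
\[
e_b(y_1)\,e_b(p_2-s_2)\,\Psi\,,\qquad
\Psi:=e_b(y_3)\,e_b(y_4)^{-1}J\big(e^{-2\pi ikx_3}\,w(k-s)\,\phi_s(y+i0)\big)\,.
\]
Put $\xi_1=x_1-x_3-\frac{s_1}2$ and $\xi_2=x_2-x_3+\frac{s_2}2$, so that $y=\xi_1-\xi_2$. By \eqref{ew},
\[
\Psi=e^{-\frac{\pi i}2(s_1-s_2)^2-\pi i(s_1+s_2)y}\,w(y_4)\,\phi_s(y)\int_\R dk\;e^{\pi ik(\xi_1+\xi_2)}\,\frac{w(k-s)}{w(k+y)}\,.
\]
We work at $\im\xi_1=-\im\xi_2=\epsilon$, with $\epsilon>0$ small. This replaces $y$ by $y+2i\epsilon$ and makes the integral converge absolutely. As $\epsilon\to0$ we recover $\Psi$ as a tempered distribution.

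{\it 1. The integral over $k$.} The quotient in the integrand is $D_{-(y+s)/2}(k+\frac{y-s}2)$. Apply \eqref{A1}. Its prefactor $w(c-y-s)$ cancels one factor of $\phi_s(y)$, leaving
\[
\Psi=g_1(\xi_1)\;e^{\frac{\pi i}2\xi_2^2+\pi i(s_1+s_2+\frac s2)\xi_2}\;w(\tfrac s2-\xi_2-c)\,D_{a_2}(\xi_2-v)\,,
\]
where $a_2=\frac12(s_2-s_1-s-c)$, $v=\xi_1+\frac12(s_1-s_2-s-c)$, and
\[
g_1(\xi_1)=e^{-\frac{\pi i}2((s_1-s_2)^2+\xi_1^2)-\pi i(s_1+s_2-\frac s2)\xi_1}\,w(\xi_1+\tfrac s2-c)\,.
\]

{\it 2. The action of $e_b(p_2-s_2)$.} As a function of $\xi_2$, $\Psi$ is holomorphic and exponentially decreasing near the line $\im\xi_2=-\epsilon$. Its Fourier transform has the same properties near $\R$. We may therefore shift the contour of the inverse Fourier transform slightly upwards and insert \eqref{A2} with a small $\delta<\epsilon$. With $\eta=\xi_2-t$ this gives
\[
e_b(p_2-s_2)\Psi=g_1(\xi_1)\,e^{-\frac{\pi i}2\xi_2^2+\pi i(2s_2+c)\xi_2}
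\int d\eta\,e^{2\pi ia_3\eta}D_{a_1}(\eta-u)D_{a_2}(\eta-v)\,,
\]
where $a_1=\frac s4-\frac{\xi_2}2-c$, $u=\frac s4+\frac{\xi_2}2$ and $a_3=\frac12(\xi_2+\frac s2+s_1-s_2-c)$.

{\it 3. The integral over $\eta$.} The contour $\im\eta=\delta-\epsilon$ lies above $\xi_2$ and $\xi_1+s_1-s_2-c$, and below $\frac s2$ and $\xi_1-s$. The hypotheses of \eqref{A3} hold, so the integral equals
\begin{multline*}
e^{\pi i(\xi_1\xi_2-\frac s2\xi_1+(s_1-s_2-c)\xi_2+\frac{s^2}2)}\;w(s_2-s_1-s)\,w(y-s-c)\\
\times w(\tfrac s2-\xi_2-c)\,w(\tfrac s2+\xi_2+s_1-s_2)\,w(\tfrac s2-\xi_1+s_2-s_1)\,.
\end{multline*}
The exponentials in $e_b(p_2-s_2)\Psi$ combine to $e^{\pi i(2s_1s_2+s^2/2-y_1^2/2)}$. Let $\epsilon\to0$ and multiply by $e_b(y_1)=\kappa\,e^{\pi iy_1^2/2}w(-y_1)$. The Gaussians cancel. The factors $w$ that depend on $y$, on $\xi_2$ and on $\xi_1$ pair up into the three functions $D$ of Proposition \ref{ker}, in this order. \qed

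\end{document}
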